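\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\ep}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Discrete evolutions at the critical rate]{Uniqueness for Discrete Evolutions at the Critical Rate of Decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact rate at which solutions of discrete Schr\"odinger and heat equations on $\Z^d$ with bounded time-dependent potentials can decay at two times, and describe the extremal solutions. For time-independent banded operators we remove the commutativity assumption from a theorem of Lyubarskii and Malinnikova, use decay in one direction only, and find the optimal order of the correction needed at the critical rate. The proofs use entire functions and logarithmic convexity with factorial weights.
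\end{abstract}
\maketitle

\section{Introduction}

This paper concerns evolution equations
\begin{equation}\label{eq:ev}
\partial_t u=A(t)u,\qquad 0\le t\le T,
\end{equation}
for a sequence $u=\{u_j\}_{j\in\Z}$ of functions with values in a Hilbert space $X$. The entries $A_{j,m}(t)$ of the matrix $A(t)$ are bounded operators on $X$, and they vanish for $|j-m|>s$. We ask the following question.

\medskip
{\em How fast can a non-zero solution decay in $j$ at both times $t=0$ and $t=T$, and which solutions have the extreme decay?}
\medskip

The principal example is
\begin{equation}\label{eq:lat}
\partial_t u=\alpha\Delta_d u+V(t,n)u,\qquad n\in\Z^d,
\end{equation}
where $\Delta_du(n)=\sum_{|m-n|_1=1}(u(m)-u(n))$, $\alpha\in\C\setminus\{0\}$, and $V$ is a bounded complex function. It includes the Schr\"odinger and heat equations, and takes the form \eqref{eq:ev} with $s=1$ when one coordinate is singled out.

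The question goes back to Hardy's uncertainty principle \cite{H} and to its dynamical version, developed by Escauriaza, Kenig, Ponce and Vega \cite{EKPV1,EKPV2}; see the survey \cite{FBM}. In the continuous setting the threshold for Gaussian decay is known for a large class of potentials. Uniqueness at the threshold itself is destroyed by suitable bounded time-dependent potentials \cite{EKPV2,FS}.

For the free Schr\"odinger equation on $\Z$, the bound $|u(0,n)|+|u(1,n)|\le C2^{-|n|}/|n|!$ determines the solution up to a constant factor \cite{JLMP,FB}. Under an exponentially stronger bound, uniqueness was proved for time-independent potentials with compact support \cite{JLMP} or fast decay \cite{AT}. Lyubarskii and Malinnikova \cite[Theorem 4.1]{LM} treated general time-independent $A$. They showed that $u\equiv0$ if all entries of $A$ commute, $\|A_{j,j\pm s}^{-1}\|\le\delta^{-1}$, and
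\begin{equation}\label{eq:LM}
\|u_j(0)\|+\|u_j(T)\|\le C\left(\frac{e\delta T}{(2+\varepsilon)k}\right)^{k},\qquad k=[|j|/s]\ge1,
\end{equation}
for some $\varepsilon>0$. They gave a separate result for selfadjoint operators, and left open whether commutativity is needed in general.

For time-dependent potentials the known results assume decay like $e^{-\gamma|n|\log|n|}$ in all directions. In dimension one the condition $\gamma>(3+\sqrt3)/2$ of \cite{JLMP} was improved to $\gamma>1$ by Fern\'andez-Bertolin and Vega \cite{FBV}. In higher dimensions one needs $\gamma>\gamma_0(d)$ \cite{FBV,FBRS}. The best value of $\gamma_0(d)$ is left open in \cite{FBV}, and it is conjectured in \cite{JLMP} that one-sided decay suffices.

We prove that the theorem of \cite{LM} holds without commutativity and with decay only as $j\to+\infty$. The exponential margin in \eqref{eq:LM} can be reduced to a factor $e^{-Lk^{1-1/s}}$, and the exponent $1-1/s$ is optimal. For $s=1$ we also allow time-dependent potentials. In particular, for \eqref{eq:lat} with any bounded $V$ and any $d$,
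\begin{equation}\label{eq:intro}
|u(0,n)|+|u(T,n)|=o\left(\frac{(|\alpha|T/2)^{|n|}}{|n|!}\right)\quad\Longrightarrow\quad u\equiv0,
\end{equation}
where $|n|=\max_i|n_i|$. The same bound with $O$ in place of $o$ holds exactly when $u(T/2,\cdot)$ is supported at the origin. Thus $\gamma_0(d)=1$, and, unlike in the continuous case, the endpoint theorem survives every bounded potential. We also prove the conjecture on one-sided decay.

Section 2 fixes notation and gives a rough a priori estimate. Section 3 treats time-independent operators by refining the method of \cite{JLMP,LM}. Section 4 is devoted to time-dependent potentials. We first take $s=1$, where the computation is exact, and then pass to higher order operators, for which we get the sharp constant but do not treat the endpoint. Section 5 contains two examples. One shows that the correction $e^{-Lk^{1-1/s}}$ is necessary. The other shows that general invertible outer entries and time-dependent potentials cannot be allowed together.

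\section{Preliminaries}

\subsection{Banded operators and solutions}
We always assume that
\begin{equation}\label{eq:A}
(A(t)u)_j=\sum_{|m-j|\le s}A_{j,m}(t)u_m,\qquad \|A_{j,m}(t)\|\le M,
\end{equation}
and that the entries of the lowest diagonal are invertible, with
\begin{equation}\label{eq:inv}
\|A_{j,j-s}^{-1}\|\le\delta^{-1}.
\end{equation}
Throughout, $k$ denotes the integer part $[|j|/s]$.

A {\em solution} is a sequence of Lipschitz functions $u_j:[0,T]\to X$ with $\sup_{j,t}\|u_j(t)\|<\infty$ that satisfies \eqref{eq:ev} almost everywhere. This includes all solutions in $C^1([0,T],l^2(X))$. By Gronwall's inequality for $\sup_j\|u_j(t)\|$, a solution that vanishes at one time vanishes identically.

\subsection{A priori decay}
The next lemma is a one-sided variant of \cite[Lemma 3.1]{LM}.

\begin{lemma}\label{l:apriori}
If a solution satisfies $\|u_j(0)\|\le CR^k/k!$ for $j\ge0$, then there are $C_1,R_1$ such that $\|u_j(t)\|\le C_1R_1^k/k!$ for all $j\ge0$ and $t\in[0,T]$.
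\end{lemma}

\begin{proof}
For $r,n\ge1$ let $\omega_j=r^{\min(k,n)}$ if $j\ge0$, and $\omega_j=1$ if $j<0$. Then $\omega_j\le r\omega_m$ for $|j-m|\le s$. The bounded function $y(t)=\sup_j\omega_j\|u_j(t)\|$ therefore satisfies
\[
y(t)\le C_1e^{Rr}+(2s+1)Mr\int_0^ty .
\]
Applying Gronwall's inequality and letting $n\to\infty$, we get $r^k\|u_j(t)\|\le C_1e^{C_2r}$. Now take $r=\max(k,1)$.
\end{proof}

\subsection{A model example}
The equation $\partial_tu_j=\delta u_{j-s}$ has the solution
\[
u_{ks}(t)=\frac{(\delta(t-t_0))^k}{k!},\quad k\ge0,\qquad u_j=0\ \text{ for all other } j.
\]
It shows the critical rate. We call the decay of $u$ {\em supercritical} if
\begin{equation}\label{eq:super}
\|u_j(0)\|\le C\frac{(\delta a)^k}{k!},\quad \|u_j(T)\|\le C\frac{(\delta b)^k}{k!}\quad(j\ge0),\qquad a+b<T,
\end{equation}
for some $a,b>0$. This property is preserved by shifts of the index $j$, after an arbitrarily small increase of $a$ and $b$. It follows from \eqref{eq:LM}. The model solution satisfies the two bounds with $a+b=T$.

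\section{Time-independent evolutions with non-commuting entries}

\subsection{Main result}

\begin{theorem}\label{th:ind}
Let $A$ be independent of $t$ and satisfy \eqref{eq:A} and \eqref{eq:inv}. There is $L=L(s,M,\delta,T)$ with the following property. If $0<t_0<T$ and a solution of \eqref{eq:ev} satisfies
\begin{equation}\label{eq:crit}
\|u_j(t)\|=o\left(e^{-Lk^{1-1/s}}\,\frac{(\delta|t-t_0|)^k}{k!}\right),\qquad j\to+\infty,\quad t=0,T,
\end{equation}
then $u_j(t_0)=0$ for all $j\ge0$.
\end{theorem}

For $s=1$ the first factor in \eqref{eq:crit} is a constant, and the model example shows that $o$ cannot be replaced by $O$. For $s\ge2$ see Proposition \ref{p:ex1}.

\begin{corollary}\label{c:ind}
Let $A$ be as in Theorem \ref{th:ind}.
\begin{itemize}
\item[(a)] A solution with supercritical decay vanishes identically.
\item[(b)] If also $\|A_{j,j+s}^{-1}\|\le\delta^{-1}$ and \eqref{eq:crit} holds as $|j|\to\infty$, then $u\equiv0$.
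\end{itemize}
\end{corollary}

For (a), choose $t_0\in(a,T-b)$ and apply the theorem to all shifts of $u$. For (b), apply it to $\{u_j\}$ and $\{u_{-j}\}$. The theorem itself is a consequence of Lemma \ref{l:apriori} and the two propositions below.

\subsection{Orthogonality}
We use a half-line version of the generalized eigenvectors of \cite{LM}. Define polynomials $Q_j(\lambda)$, $j\ge0$, whose values are operators from $X$ to $X^s$. For $0\le j<s$ let $Q_j$ be the embedding onto the $j$th coordinate. The remaining ones are determined, thanks to \eqref{eq:inv}, by
\begin{equation}\label{eq:Q}
\lambda Q_m(\lambda)=\sum_{j\ge0}Q_j(\lambda)A_{j,m},\qquad m\ge0.
\end{equation}
Put $c=1+2sM/\delta$ and $y=(|\lambda|/\delta)^{1/s}+c$. Then
\begin{equation}\label{eq:Qest}
\|Q_j(\lambda)\|\le y^j .
\end{equation}
Indeed, by induction, $\|Q_{m+s}\|\le y^m((y-c)^s+cy^{s-1})\le y^{m+s}$.

\begin{proposition}
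If $L=L(s,M,\delta,T)$ is large enough, then \eqref{eq:crit} implies that $\sum_{j\ge0}Q_j(\lambda)u_j(t_0)=0$ for all $\lambda\in\C$.
\end{proposition}

\begin{proof}
Let $\Phi(t,\lambda)=\sum_{j\ge0}Q_j(\lambda)u_j(t)$. By Lemma \ref{l:apriori} and \eqref{eq:Qest}, this function is entire in $\lambda$ and can be differentiated termwise in $t$. By \eqref{eq:Q},
\begin{equation}\label{eq:Phi}
\partial_t\Phi=\lambda\Phi+g(t),\qquad g(t)=\sum_{j=0}^{s-1}\sum_{m<0}Q_jA_{j,m}u_m(t).
\end{equation}
The function $g$ is bounded and does not depend on $\lambda$.

Let $t\in\{0,T\}$ and $\tau=|t-t_0|$. We claim that
\begin{equation}\label{eq:Phiest}
\|\Phi(t,\lambda)\|=o(e^{\tau|\lambda|}),\qquad|\lambda|\to\infty.
\end{equation}
Set $x=\delta\tau y^s$. For $|\lambda|\ge1$ we have $\tau|\lambda|\le x\le\tau|\lambda|+C_1\tau|\lambda|^{1-1/s}$ with $C_1=C_1(s,M,\delta)$. Moreover,
\[
\|\Phi(t,\lambda)\|\le sy^{s-1}\sum_{k\ge0}\eta_ke^{-Lk^{1-1/s}}\frac{x^k}{k!},\qquad\text{where }\eta_k\to0.
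\]
For $s=1$ this is $o(e^x)$, which proves the claim. For $s\ge2$ we split the sum at $k=x/2$ and bound it by a multiple of $(2e)^{x/2}+\exp(x-L(x/2)^{1-1/s})$. The claim follows if $L>2C_1T^{1/s}$.

Let $F(\lambda)=\Phi(t_0,\lambda)$. By \eqref{eq:Phi},
\[
F(\lambda)=e^{\lambda(t_0-t)}\Phi(t,\lambda)+\int_t^{t_0}e^{\lambda(t_0-t')}g(t')\,dt'.
\]
We use this with $t=0$ for $\Re\lambda\le0$ and with $t=T$ for $\Re\lambda\ge0$. Together with \eqref{eq:Phiest} it gives
\[
\|F(\lambda)\|\le Ce^{T(|\lambda|-|\Re\lambda|)},\qquad F(\lambda)\to0\ \text{ as }\lambda\to+\infty.
\]
We finish as in the classical proof of Hardy's theorem. For $0<\theta<\pi/2$ the function $e^{iT\lambda\tan(\theta/2)}F(\lambda)$ has exponential type and is bounded by $C$ on the rays $\arg\lambda=0$ and $\arg\lambda=\pi-\theta$. The angle between them is less than $\pi$, so the same bound holds inside by the Phragm\'en--Lindel\"of theorem \cite[Lecture 6]{L}. Letting $\theta\to0$ we get $\|F\|\le C$ in the upper half-plane. The lower half-plane is treated in the same way. Hence $F$ is constant, and the constant is zero.
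\end{proof}

\subsection{Completeness}
Commutativity enters \cite{LM} through an identity of Shohat--Favard type. When written with the resolvent, that identity needs no such assumption.

\begin{proposition}
Suppose that $x_j\in X$ satisfy $\sum_{j\ge0}R^j\|x_j\|<\infty$ for every $R$, and that $\sum_{j\ge0}Q_j(\lambda)x_j=0$ for all $\lambda$. Then $x_j=0$ for all $j\ge0$.
\end{proposition}

\begin{proof}
Let $A_+$ be the operator with matrix $(A_{j,m})_{j,m\ge0}$ on the space of square summable sequences $\{x_j\}_{j\ge0}$. Let $\iota_j$ embed $X$ onto the $j$th coordinate of this space, and let $J$ embed $X^s$ onto the first $s$ coordinates. Put
\[
E_j=\frac1{2\pi i}\oint_{|\lambda|=\|A_+\|+1}(\lambda-A_+)^{-1}JQ_j(\lambda)\,d\lambda.
\]
Then $E_j=\iota_j$ for $j<s$. Since $A_+(\lambda-A_+)^{-1}=\lambda(\lambda-A_+)^{-1}-I$, Cauchy's theorem and \eqref{eq:Q} give $A_+E_m=\sum_{j\ge0}E_jA_{j,m}$. The operators $\iota_j$ satisfy the same recurrence. As $A_{m+s,m}$ is invertible, $E_j=\iota_j$ for all $j$. The series $\sum Q_j(\lambda)x_j$ converges uniformly on the circle, and therefore $\sum\iota_jx_j=\sum E_jx_j=0$.
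\end{proof}

\section{A sharp uniqueness result for time-dependent potentials}

\subsection{Main result}
In the next theorem the entries $A_{j,j}(t)$ and $A_{j,j+1}(t)$ are restricted only by \eqref{eq:A}.

\begin{theorem}\label{th:dep}
Let $s=1$ and $A_{j,j-1}=\alpha_jU_j$, where the numbers $\alpha_j\ge\delta$ and the unitary operators $U_j$ do not depend on $t$. Let $0<t_0<T$, $p\in\Z$, and
\[
\Gamma_j(t)=\alpha_1\cdots\alpha_j\,\frac{|t-t_0|^j}{j!}.
\]
For a solution of \eqref{eq:ev} the following are equivalent:
\begin{itemize}
\item[(i)] $u_j(t_0)=0$ for all $j\ge p$;
\item[(ii)] $\|u_j(t)\|=O(j^{p-1}\Gamma_j(t))$ as $j\to+\infty$, for $t=0$ and $t=T$;
\item[(iii)] $\|u_j(t)\|=o(j^{p}\Gamma_j(t))$ as $j\to+\infty$, for $t=0$ and $t=T$.
\end{itemize}
In particular, a solution with supercritical decay vanishes identically.
\end{theorem}

The last assertion holds because \eqref{eq:super} gives (iii) for every $p$ when $t_0\in(a,T-b)$. For $X=\C$ the hypothesis on $A_{j,j-1}$ says only that these entries are independent of $t$ and bounded away from zero.

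\begin{corollary}\label{c:lat}
Let $u$ be a bounded solution of \eqref{eq:lat}, $\rho=|\alpha|T/2$, and $|n|=\max_i|n_i|$.
\begin{itemize}
\item[(a)] For an integer $p\ge0$, the estimate
\[
|u(0,n)|+|u(T,n)|=o\big(|n|^p\rho^{|n|}/|n|!\big),\qquad |n|\to\infty,
\]
holds if and only if $u(T/2,n)=0$ for $|n|\ge p$. In that case the left side is $O(|n|^{p-1}\rho^{|n|}/|n|!)$.
\item[(b)] If $a+b<T$, and $|u(0,n)|\le C(|\alpha|a)^{n_1}/n_1!$ and $|u(T,n)|\le C(|\alpha|b)^{n_1}/n_1!$ in the half-space $n_1\ge0$, then $u\equiv0$.
\end{itemize}
\end{corollary}

\begin{proof}
Let $X$ be the $l^2$ space on $\Z^{d-1}$ with weight $2^{-|m|_1}$. It contains the bounded functions, and $\Delta_{d-1}$ and $V$ act boundedly on it. Theorem \ref{th:dep} applies to $u_j(t)=u(t,j,\cdot)$ with $A_{j,j-1}=\alpha I$, which gives (b). The sequence $j^p\rho^j/j!$ is eventually decreasing, so the estimate in (a) implies (iii) with $t_0=T/2$. Hence $u(T/2,n)=0$ for $n_1\ge p$, and likewise for each of the $2d$ coordinate directions. For the converse we use the implication (i)$\Rightarrow$(ii), whose proof below works equally well with the supremum norm on $\Z^{d-1}$.
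\end{proof}

The case $p=0$ is \eqref{eq:intro}, and the case $p=1$ describes the extremal solutions. The corollary also applies to the difference of two bounded solutions of $\partial_tu=i(\Delta_du\pm|u|^2u)$, since this difference solves \eqref{eq:lat} with a bounded complex potential.

\subsection{Two lemmas}
The first lemma is a form of the logarithmic convexity argument of Agmon and Nirenberg \cite{AN}; see also \cite{EKPV1,EKPV2}. What matters for us is the dependence of the constant.

Let $f(t)$, $t\in J=[t_1,t_2]$, be a one-sided sequence of $X$-valued Lipschitz functions which, with their derivatives, decay exponentially in the index, uniformly in $t$. Let $\cS(t)$ be a symmetric and $\cA(t)$ an antisymmetric banded matrix. We assume that their entries are smooth in $t$ and, with their derivatives, grow at most polynomially in the index. These conditions justify the computations below. Norms and inner products are those of $l^2$.

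\begin{lemma}\label{l:conv}
Let $q$ and $\gamma$ be positive smooth functions on $J$. Suppose that
\[
(q\cS)'+[q\cS,\cA]\ge0,\qquad \|f'-(\cS+\cA)f\|\le M_1\|f\|+\gamma .
\]
Then for $\tau\in J$,
\[
\|f(\tau)\|^2\le C\Big(\|f(t_1)\|^2+\|f(t_2)\|^2+\int_J\gamma^2\Big).
\]
Here $C$ depends only on upper bounds for $M_1$, $|J|$ and
\[
\kappa=\sup\{q(t')/q(t):\ t\in J,\ t'\text{ between $\tau$ and $t$}\}.
\]
\end{lemma}

\begin{proof}
Put
\[
g=f'-(\cS+\cA)f,\qquad E^2=\int_J\gamma^2,\qquad H=\|f\|^2+E^2,\qquad D=\langle\cS f,f\rangle .
\]
With $\beta=M_1+\gamma/E$ we have $\|g\|\le\beta\sqrt H$ and $\int_J\beta^2\le 2M_1^2|J|+2$. Let $h=\cS f+g/2$. Then $H'=2D+2\Re\langle g,f\rangle$, and
\begin{align*}
(qD)'&=\langle((q\cS)'+[q\cS,\cA])f,f\rangle+2q\|\cS f\|^2+2q\Re\langle\cS f,g\rangle\ge2q\|h\|^2-\tfrac12q\|g\|^2,\\
DH'&\le2(\Re\langle h,f\rangle)^2\le2\|h\|^2H.
\end{align*}
Hence $N=qD/H$ satisfies
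\[
N'\ge-\tfrac12q\beta^2,\qquad |(\log H)'-2N/q|\le2\beta.
\]
If $N(\tau)\ge0$, then $2N/q\ge-\kappa\int_J\beta^2$ on $[\tau,t_2]$, and so
\[
\log H(\tau)\le\log H(t_2)+2\int_J\beta+\kappa|J|\int_J\beta^2 .
\]
If $N(\tau)\le0$, we argue on $[t_1,\tau]$ and get the same inequality with $H(t_1)$.
\end{proof}

\begin{lemma}\label{l:gain}
If $y_j\ge0$ and $y_j\binom{j+n}{n}\le C\Lambda^n$ for all $j\ge0$ and all integers $n\ge n_0$, then $y_j\le C'e^{-cj}$ for some $C',c>0$.
\end{lemma}

\begin{proof}
For large $j$ take $n=[j/(e\Lambda)]$. Since $\binom{j+n}n\ge(j/n)^n$, we get $y_j\le Ce^{-n}$.
\end{proof}

\subsection{Three-diagonal operators}

\begin{proof}[Proof of Theorem \ref{th:dep}]
A shift of the index reduces the theorem to $p=0$. We also move the origin of time to $t_0$, so that $t\in J=[t_1,t_2]$ with $t_1<0<t_2$. Clearly (ii) implies (iii).

Assume (i) and let $\tau=|t|$. For $j\ge-1$ put
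\[
Y_j(\tau)=Ce^{(M+M^2T)\tau}\,\alpha_0\cdots\alpha_j\frac{\tau^{j+1}}{(j+1)!},\qquad C=\sup_t\|u_{-1}(t)\|,
\]
where the empty product equals one. For $j\ge0$ we have $Y_j(0)=0$ and $Y_j'\ge\alpha_jY_{j-1}+MY_j+MY_{j+1}$. On each side of $t=0$ the bounded function $z=\sup_{j\ge0}(\|u_j\|-Y_j)_+$ therefore satisfies $z(\tau)\le3M\int_0^\tau z$. So $z=0$, which proves (ii).

Now assume (iii). It is enough to show that $u_0(0)=0$, because (iii) for one value of $p$ implies (iii) for all larger values. Let $v_0=u_0$ and $v_j=(A_{j,j-1}\cdots A_{1,0})^{-1}u_j$ for $j\ge1$. Then $\|v_j\|=\|u_j\|/(\alpha_1\cdots\alpha_j)$, and
\begin{equation}\label{eq:v}
\|v_0'\|\le C,\qquad\|v_j'-v_{j-1}\|\le M\|v_j\|+M^2\|v_{j+1}\|\quad(j\ge1).
\end{equation}
Condition (iii) says that
\[
\eta_{i,j}=j!\,\|v_j(t_i)\|\,|t_i|^{-j}\to0\quad\text{as }j\to\infty,\qquad i=1,2.
\]
Let $\ep_*$ be the infimum of those $\ep>0$ for which
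\[
\sup_{j\ge0,\ t\in J}\ (j!)^2\|v_j(t)\|^2(t^2+\ep^2)^{-j}<\infty.
\]
It is finite by Lemma \ref{l:apriori}.

\subsubsection*{Step 1}
Fix $\ep>\ep_*$ and $\nu>0$. Write $(\nu)_j=\nu(\nu+1)\cdots(\nu+j-1)$ and define, for $j\ge0$,
\[
q=t^2+\ep^2,\qquad w_j^2=j!\,(\nu)_j\,q^{-j-\nu/2},\qquad f_j=w_jv_j.
\]
Since $\ep>\ep_*$ and $(\nu)_j/j!$ grows polynomially, $f_j$ and $f_j'$ decay exponentially, uniformly in $t$. Let
\[
(Kf)_j=(j+\nu/2)f_j,\qquad (Bf)_j=\sqrt{j(j-1+\nu)}\,f_{j-1},\qquad (Bf)_0=0.
\]
These operators satisfy the commutation relations of $\mathfrak{su}(1,1)$:
\[
[K,B]=B,\qquad[B^*,B]=2K.
\]
We have $f'=(\cS+\cA)f+g$, where
\[
\cS=-\frac{q'}{2q}K+\frac{B+B^*}{2\sqrt q},\qquad\cA=\frac{B-B^*}{2\sqrt q},
\]
$g_0=w_0v_0'$, and $g_j=w_j(v_j'-v_{j-1})$ for $j\ge1$. Since $w_j\le\sqrt q\,w_{j+1}$ for $j\ge1$, the bounds \eqref{eq:v} give
\[
\|g\|\le(M+M^2\sqrt q)\|f\|+Cq^{-\nu/4}.
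\]
Further,
\[
(q\cS)'=-\frac{q''}2K+\frac{q'}{4\sqrt q}(B+B^*),\qquad[q\cS,\cA]=K-\frac{q'}{4\sqrt q}(B+B^*).
\]
The sum is zero because $q''=2$. Lemma \ref{l:conv} yields
\begin{equation}\label{eq:key}
\|f(\tau)\|^2\le C\Big(\|f(t_1)\|^2+\|f(t_2)\|^2+\int_Jq^{-\nu/2}dt\Big),\qquad\tau\in J.
\end{equation}
The constant does not depend on $\nu$ or $\tau$, and it stays bounded when $\ep$ ranges over a compact subset of $(0,\infty)$. For $\tau=0$ we have $\kappa=1$, so in that case it is bounded for all $\ep\le1$.

At the end points,
\begin{equation}\label{eq:ends}
\|f(t_i)\|^2=q^{-\nu/2}\sum_{j\ge0}\eta_{i,j}^2\frac{(\nu)_j}{j!}\Big(\frac{t_i^2}{q}\Big)^j,\qquad
\sum_{j\ge0}\frac{(\nu)_j}{j!}\Big(\frac{t_i^2}{q}\Big)^j=\Big(\frac{q}{\ep^2}\Big)^{\nu},
\end{equation}
where $q=q(t_i)$.

\subsubsection*{Step 2}
We show that $\ep_*=0$. Suppose that $\ep_*>0$. By \eqref{eq:key} and \eqref{eq:ends} there are $C$ and $\Lambda$ such that $\|f(\tau)\|^2\le C\Lambda^\nu$ for all $\nu>0$, $\tau\in J$ and $\ep\in(\ep_*,2\ep_*)$. We keep one term of this sum, let $\ep\to\ep_*$, and take $\nu=n+1$ with integer $n\ge0$. Then $(\nu)_j/j!=\binom{j+n}n$, so the numbers
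\[
y_j=\sup_{t\in J}\ (j!)^2\|v_j(t)\|^2(t^2+\ep_*^2)^{-j}
\]
satisfy the hypothesis of Lemma \ref{l:gain}. Hence
\[
(j!)^2\|v_j(t)\|^2\le C'e^{-cj}(t^2+\ep_*^2)^j\le C'(t^2+e^{-c}\ep_*^2)^j,
\]
contrary to the definition of $\ep_*$.

\subsubsection*{Step 3}
Now \eqref{eq:key} is available for every $\ep>0$. Fix $R>1$, choose $\nu$ so that $\ep^{-\nu}=R$, and let $\ep\to0$. Then $\nu\to0$, $q(t_i)^\nu\to1$, and $(\nu)_j\to0$ for each fixed $j\ge1$. By \eqref{eq:ends}, for every $n$,
\[
\limsup_{\ep\to0}\|f(t_i)\|^2\le\eta_{i,0}^2+R^2\sup_{j>n}\eta_{i,j}^2 .
\]
The last term tends to zero as $n\to\infty$. Also $\int_Jq^{-\nu/2}dt\le\int_J|t|^{-\nu}dt\to T$, and $\|f(0)\|^2\ge R\|u_0(0)\|^2$. Thus \eqref{eq:key} with $\tau=0$ gives
\[
R\|u_0(0)\|^2\le C(\eta_{1,0}^2+\eta_{2,0}^2+T),
\]
with $C$ independent of $R$. Letting $R\to\infty$ we obtain $u_0(0)=0$.
\end{proof}

\subsection{Higher order operators}
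The next result applies, for example, to the equation $\partial_tu=\alpha\Delta_d^su+V(t,n)u$ in $l^2(\Z^d)$. The model example shows that the condition $a+b<T$ in it is sharp.

\begin{theorem}\label{th:high}
Let $A(t)$ satisfy \eqref{eq:A} and \eqref{eq:inv}. Suppose that $A_{j,j-l}(t)=D_l$ for $1\le l\le s$, where $D_1,\dots,D_s$ are commuting normal operators independent of $j$ and $t$. Then a solution with supercritical decay vanishes identically.
\end{theorem}

\begin{proof}
Rescaling time, we may assume that $\delta=1$. Choose the origin of time and a number $\sigma<1$ so that $t\in J=[t_1,t_2]$ with $a<-\sigma t_1$ and $b<\sigma t_2$. Put
\[
q=\sigma^2t^2+\ep^2,\qquad\mu_j=(j!/s^j)^{1/s}.
\]
By Stirling's formula, $\mu_j/k!$ lies between two fixed powers of $j$ for large $j$. Hence there is $\theta<1$ with
\begin{equation}\label{eq:ends2}
\mu_j^2\|u_j(t_i)\|^2\le C(\theta^2\sigma^2t_i^2)^{j/s},\qquad j\ge0,\quad i=1,2.
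\end{equation}
Let $\ep_*$ be the infimum of those $\ep>0$ for which $\mu_j^2\|u_j(t)\|^2q^{-j/s}$ is bounded for $j\ge0$ and $t\in J$. It is finite by Lemma \ref{l:apriori}. Below, constants are independent of $\nu$ and locally uniform in $\ep\in(0,\infty)$.

\subsubsection*{Step 1}
For $\ep>\ep_*$, an integer $\nu\ge1$ and $j\ge s$, define
\[
K_j=\frac{j+\nu/2}s,\qquad w_j^2=\mu_j^2\binom{j+\nu}{\nu}^{1/s}q^{-K_j},\qquad f_j=w_ju_j.
\]
Let $\psi(j)=j(j+\nu)/s^2$ and $b_j=\psi(j)^{1/(2s)}\ge1$, so that $w_{j+1}/w_{j}=b_{j+1}q^{-1/(2s)}$. On sequences indexed by $j\ge s$ put
\[
(Kf)_j=K_jf_j,\qquad(Bf)_j=b_jf_{j-1},\quad(Bf)_s=0,\qquad P=\sum_{l=1}^sq^{-l/(2s)}D_lB^l.
\]
Then $f'=(\cS+\cA)f+g$ with
\[
\cS=-\frac{q'}{2q}K+\frac{P+P^*}2,\qquad\cA=\frac{P-P^*}2,\qquad\|g\|\le C(\|f\|+w_{2s-1}).
\]
The term $w_{2s-1}$ accounts for the entries $u_j$ with $j<s$, which occur only in the rows $s,\dots,2s-1$. By Fuglede's theorem $D_l^*$ commutes with $D_m$. Using also $[K,B^l]=(l/s)B^l$, we find
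\begin{align*}
(q\cS)'+[q\cS,\cA]={}&-\sigma^2K+\frac{q'}2\sum_{l<s}\Big(1-\frac ls\Big)q^{-l/(2s)}(D_lB^l+D_l^*B^{*l})\\
&+\frac12\sum_{l,m=1}^sq^{1-(l+m)/(2s)}D_l^*D_m[B^{*l},B^m].
\end{align*}

The matrix $[B^{*s},B^s]$ is diagonal. Since $\psi(n)-\psi(n-s)=2K_n-1$ and the geometric mean is superadditive, its $j$th entry is at least
\[
\prod_{i=1}^s\psi(j+i)^{1/s}-\prod_{i=1}^s\psi(j+i-s)^{1/s}\ge2K_j-1.
\]
As $D_s^*D_s\ge I$, the term with $l=m=s$ is at least $K-\frac12$.

The other terms of the two sums are of lower order. For $l<s$ the entries of $B^l$ in row $j$ are $O(b_j^{s-1})=O(K_j^{1-1/s})$. For $j\ge2s$, an entry of $[B^{*l},B^m]$ in row $j$ is a difference of two products of $l+m$ factors $b_i$ with $|i-j|\le s$, and $b_i/b_j=1+O(1/j)$ uniformly in $\nu$. So this entry is $O(b_j^{l+m}/j)$. The same bound is trivial for $j<2s$. Since $b_j^{2s}\le2jK_j$, it is $O(K_j^{1-1/(2s)})$ when $l+m<2s$. All these matrices are banded and $K_j\ge\nu/(2s)$. Therefore
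\[
(q\cS)'+[q\cS,\cA]\ge\big(1-\sigma^2-C\nu^{-1/(2s)}\big)K\ge0
\]
for $\nu\ge\nu_0$, where $\nu_0$ is locally uniform in $\ep$.

From \eqref{eq:ends2} and $\binom{j+\nu}\nu\theta^j\le(1-\theta)^{-\nu-1}$ we get $\|f(t_i)\|^2\le C\Lambda^\nu$, with $\Lambda$ independent of $\ep$. Lemma \ref{l:conv} now gives
\begin{equation}\label{eq:key2}
\|f(\tau)\|^2\le C\Big(\Lambda^\nu+\int_Jw_{2s-1}^2\,dt\Big),\qquad\tau\in J,\quad\nu\ge\nu_0.
\end{equation}

\subsubsection*{Step 2}
Suppose that $\ep_*>0$. For $\ep\in(\ep_*,2\ep_*)$ the right side of \eqref{eq:key2} is at most $C\Lambda_1^\nu$. We let $\ep\to\ep_*$ and apply Lemma \ref{l:gain} to the $s$th powers of the numbers $\sup_t\mu_j^2\|u_j(t)\|^2(\sigma^2t^2+\ep_*^2)^{-j/s}$. This gives
\[
\mu_j^2\|u_j(t)\|^2\le C'(\sigma^2t^2+e^{-c}\ep_*^2)^{j/s},
\]
a contradiction. So $\ep_*=0$.

Fix $\ep$ with $\Lambda\ep^{1/s}<1$. Take $\tau=0$ in \eqref{eq:key2} and divide by $w_{2s-1}(0)^2\ge c\,\ep^{-\nu/s}$. Then
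\[
\|u_{2s-1}(0)\|^2\le C(\Lambda\ep^{1/s})^\nu+C\int_J(\ep^2/q)^{\nu/(2s)}dt\to0,\qquad\nu\to\infty.
\]
The argument applies to every shift of $u$, with the same origin of time. Hence $u(0)=0$.
\end{proof}

\section{Limits of uniqueness}

\subsection{The correction at the critical rate}
The first example belongs to the class considered in \cite{LM}, with $\delta=1$. It shows that for $s\ge2$ the theorem of \cite{LM} fails at $\varepsilon=0$ even with an extra polynomial decay, and that Theorem \ref{th:ind} is optimal up to the value of $L$.

\begin{proposition}\label{p:ex1}
Let $s\ge2$ and $0<t_0<T$. There are a Hilbert space $X$, a time-independent operator $A$ with commuting entries of norm at most one and $A_{j,j\pm s}=I$, a number $c>0$, and a solution with $u_0(t_0)\ne0$ such that
\[
\|u_j(t)\|\le Ce^{-ck^{1-1/s}}\frac{|t-t_0|^k}{k!},\qquad j\in\Z,\quad t=0,T.
\]
\end{proposition}

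\begin{proof}
We use a small parameter $\eta\in(0,1)$. Constants in Steps 1 and 2 do not depend on it.

\subsubsection*{Step 1}
Let $X$ have an orthonormal basis $e_{\mathbf m}$ indexed by the finitely supported sequences $\mathbf m=(m_1,m_2,\dots)$ with $m_l\in\{0,\dots,2s-1\}$. The operator $N_l$ acts on $e_{\mathbf m}$ by increasing $m_l$ by one modulo $2s$ and multiplying by a scalar. The scalar is $\eta$ if $m_l=0$, it is $-1$ if $m_l=2s-1$, and it is $1$ otherwise. These operators commute, and $N_l^{2s}=-\eta I$.

Let $\|\cdot\|_l$ be the Hilbert norm for which the $e_{\mathbf m}$ are orthogonal and
\[
\|e_{\mathbf m}\|_l=\eta^{-\#\{i\ge l:\ m_i\ne0\}}.
\]
Then $\|\cdot\|\le\|\cdot\|_{l+1}\le\|\cdot\|_l$, and every $N_i$ is a contraction in each of these norms.

On $X^s$ define $(Z_lv)_r=N_lv_{r+1}$, with indices modulo $s$. We claim that, for $w$ in a bounded set,
\begin{equation}\label{eq:loss}
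\|e^{wZ_l}v\|_{l+1}\le\exp\Big(-\frac{\eta\Re w^{2s}}{(2s)!}+C\eta^2\Big)\|v\|_l .
\end{equation}
Since $Z_l^{2s}=-\eta I$, we have $e^{wZ_l}=\sum_{n<2s}a_nZ_l^n$ with bounded $a_n$ and with $a_0=1-\eta w^{2s}/(2s)!+O(\eta^2)$. Write $v=v'+v''$, where $v'$ collects the basis vectors with $m_l=0$. The vectors $Z_l^nv'$, $0\le n<2s$, are orthogonal, and $\|Z_l^nv'\|_{l+1}=\eta\|v'\|_l$ for $1\le n<2s$. So
\[
\|e^{wZ_l}v'\|_{l+1}^2\le(|a_0|^2+C\eta^2)\|v'\|_l^2,\qquad\|e^{wZ_l}v''\|_{l+1}\le C\|v''\|_{l+1}=C\eta\|v''\|_l.
\]
The Cauchy--Schwarz inequality gives \eqref{eq:loss}.

\subsubsection*{Step 2}
Split the positive integers into consecutive intervals $I_1,I_2,\dots$ of lengths $n_l=[l^{1/(s-1)}]$. Put $A_{j,j\pm s}=I$ for all $j$, and
\[
A_{j,j-s+1}=A_{-j,-j+s-1}=N_l\qquad\text{if }[j/s]\in I_l.
\]
All other entries are zero. Then $\|A\|\le3$ for each of our norms. Let $x_0=e_{\mathbf0}$, $x_j=0$ for $j\ne0$, and $u(t)=e^{(t-t_0)A}x$. This solution is even in $j$.

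Fix $t\in\{0,T\}$ and a large $k$, and put $\tau=|t-t_0|$. Then
\begin{equation}\label{eq:cauchy}
u_j(t)=\frac1{2\pi i}\oint_{|\lambda|=k/\tau}e^{\lambda(t-t_0)}R_j(\lambda)\,d\lambda,\qquad R=(\lambda-A)^{-1}x,\quad\|R_j\|_1\le1.
\end{equation}
For $\lambda$ on this circle choose $\zeta$ with $\zeta^s=1/\lambda$, and set $\rho_j=\zeta^{-j}R_j$. Then
\begin{equation}\label{eq:rho}
\rho_j=\rho_{j-s}+\zeta N_l\rho_{j-s+1}+\zeta^{2s}\rho_{j+s},\qquad[j/s]\in I_l.
\end{equation}
Let $G_i=(\rho_{is},\dots,\rho_{is+s-1})\in X^s$. In any of our norms, the sequence $h_i=|\lambda|^{-i}\|G_i\|$ is bounded, and \eqref{eq:rho} gives $h_i\le2|\lambda|^{-1}(h_{i-1}+h_{i+1})$ for $i\ge1$. Therefore
\[
\sup_{n\ge i}h_n\le4|\lambda|^{-1}\sup_{n\ge i-1}h_n.
\]
As $|\lambda|>4$, the supremum on the right equals $h_{i-1}$, and so $\|G_i\|\le4\|G_{i-1}\|$. Returning to \eqref{eq:rho}, we obtain
\begin{equation}\label{eq:G}
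\|G_i-e^{\zeta Z_l}G_{i-1}\|_l\le C|\zeta|^2\|G_{i-1}\|_l,\qquad i\in I_l.
\end{equation}
Since $\|G_0\|_1\le C|\lambda|$, it follows that $\|G_k\|\le e^{Ck^{1-1/s}}$ on the whole circle.

The number of intervals $I_l$ that meet $[1,k]$ is comparable to $k^{1-1/s}$, and $n_l|\zeta|\le C$ for each of them. By \eqref{eq:G}, the passage through a whole interval $I_l$ acts as $e^{n_l\zeta Z_l}$, up to a relative error $O(|\zeta|)$. By \eqref{eq:loss}, the $\|\cdot\|_{l+1}$ norm after this passage is at most the $\|\cdot\|_l$ norm before it times
\[
\exp\big(-\eta n_l^{2s}\Re(\lambda^{-2})/(2s)!+C\eta^2+C|\zeta|\big).
\]
The last, incomplete interval contributes a bounded factor.

\subsubsection*{Step 3}
On the arc $|\arg(\lambda(t-t_0))|\le\pi/6$ we have $\Re(\lambda^{-2})\ge\tau^2/(2k^2)$. The sum of $n_l^{2s}$ over the complete intervals is comparable to $k^{3-1/s}$. So on this arc
\[
\log\|G_k\|\le(-c_1\eta+C\eta^2+o(1))\,k^{1-1/s},
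\]
with $c_1>0$ independent of $\eta$. Fix $\eta$ so small that $-c_1\eta+C\eta^2<0$. Off the arc, $|e^{\lambda(t-t_0)}|\le e^{\sqrt3k/2}$. Since $\|R_j\|\le(\tau/k)^k\|G_k\|$ for $[j/s]=k$, formula \eqref{eq:cauchy} gives
\[
\|u_j(t)\|\le Ck\Big(\frac\tau k\Big)^k\Big(e^{k-c_2k^{1-1/s}}+e^{\sqrt3k/2+Ck^{1-1/s}}\Big)
\]
with $c_2>0$. Stirling's formula completes the proof.
\end{proof}

\subsection{Outer entries and time-dependent potentials}
One might hope to combine Theorems \ref{th:ind} and \ref{th:dep}, allowing general invertible outer entries together with a time-dependent potential. This is impossible already for $X=\C^2$. The construction passes successively to higher frequencies, as in the counterexamples of Pli\'s \cite{P} and Meshkov \cite{M}.

\begin{proposition}
There are diagonal $2\times2$ matrices $B_j$ with eigenvalues $1$ and $4$, and uniformly bounded matrices $V_j(t)$, smooth in $t$, such that the equation
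\[
\partial_tu_j=i(B_ju_{j-1}+B_{j+1}u_{j+1})+V_j(t)u_j
\]
has a non-zero solution with $\|u_j(t)\|\le Ce^{-c|j|^{3/2}}$ for all $j\in\Z$ and $t\in\R$.
\end{proposition}

\begin{proof}
Let $e_0,e_1$ be the standard basis, and read the index of $e_m$ modulo $2$. Each $j\ge1$ has a unique representation $j=m(m+1)+p$ with $m\ge0$ and $1\le p\le2m+2$. Put $B_je_m=e_m$, $B_je_{m+1}=4e_{m+1}$, and
\[
u_j(t)=\rho_m2^{-mp}\big(e^{i2^mt}e_m+2^{p-m-1}e^{i2^{m+1}t}e_{m+1}\big),
\]
where $\rho_0=1$ and $\rho_{m+1}=2^{m+1-m(2m+2)}\rho_m$. Let $u_0=e^{it}e_0$, $u_{-j}=u_j$ and $B_{1-j}=B_j$. The norms $\|u_j\|$ are positive and independent of $t$.

For $p\ge2$ direct substitution gives $\partial_tu_j=iB_ju_{j-1}$. For $p=1$ and $m\ge1$ we have $u_{j-1}=\rho_m(e^{i2^mt}e_m+2^{-m}e^{i2^{m-1}t}e_{m-1})$, and therefore
\[
\partial_tu_j-iB_ju_{j-1}=i\rho_m2^{-m}\big(2e^{i2^{m+1}t}-4e^{i2^{m-1}t}\big)e_{m+1}.
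\]
This vector has norm at most $6\|u_j\|$.

For all $j\ge1$ we also have $\|u_j\|\le2^{1-m}\|u_{j-1}\|$. Since $m\ge\sqrt j-2$, this proves the decay. It also shows that the residual $r_j=\partial_tu_j-i(B_ju_{j-1}+B_{j+1}u_{j+1})$ satisfies $\|r_j\|\le C\|u_j\|$ for $j\ge2$. The same bound is trivial for $j=0,1$, and it holds for negative $j$ by symmetry. It remains to set $V_j(t)x=\|u_j\|^{-2}\langle x,u_j(t)\rangle r_j(t)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AN} S. Agmon and L. Nirenberg, Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space, Comm. Pure Appl. Math. 20 (1967), 207--229.
\bibitem{AT} I. \'Alvarez-Romero and G. Teschl, A dynamic uncertainty principle for Jacobi operators, arXiv:1608.04344.
\bibitem{EKPV1} L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, Hardy's uncertainty principle, convexity and Schr\"odinger evolutions, J. Eur. Math. Soc. 10 (2008), 883--907.
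\bibitem{EKPV2} L. Escauriaza, C. E. Kenig, G. Ponce and L. Vega, The sharp Hardy uncertainty principle for Schr\"odinger evolutions, Duke Math. J. 155 (2010), 163--187.
\bibitem{FB} A. Fern\'andez-Bertolin, A discrete Hardy's uncertainty principle and discrete evolutions, arXiv:1506.00119.
\bibitem{FBM} A. Fern\'andez-Bertolin and E. Malinnikova, Dynamical versions of Hardy's uncertainty principle: a survey, Bull. Amer. Math. Soc. 58 (2021), 357--375.
\bibitem{FBRS} A. Fern\'andez-Bertolin, L. Roncal and D. Stan, Landis-type results for discrete equations, arXiv:2401.09066.
\bibitem{FBV} A. Fern\'andez-Bertolin and L. Vega, Uniqueness properties for discrete equations and Carleman estimates, J. Funct. Anal. 272 (2017), 4853--4869; arXiv:1509.08545.
\bibitem{FS} X.-M. Fu and T. Sun, Compactly supported real scalar potentials realizing the Hardy uncertainty endpoint for Schr\"odinger evolutions, arXiv:2609.20202.
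\bibitem{H} G. H. Hardy, A theorem concerning Fourier transforms, J. London Math. Soc. 8 (1933), 227--231.
\bibitem{JLMP} Ph. Jaming, Yu. Lyubarskii, E. Malinnikova and K.-M. Perfekt, Uniqueness for discrete Schr\"odinger evolutions, Rev. Mat. Iberoam. 34 (2018), 949--966; arXiv:1505.05398.
\bibitem{L} B. Ya. Levin, Lectures on Entire Functions, Amer. Math. Soc., Providence, 1996.
\bibitem{LM} Yu. Lyubarskii and E. Malinnikova, Sharp uniqueness results for discrete evolutions, arXiv:1702.03437.
\bibitem{M} V. Z. Meshkov, On the possible rate of decay at infinity of solutions of second order partial differential equations, Math. USSR Sb. 72 (1992), 343--361.
\bibitem{P} A. Pli\'s, On non-uniqueness in Cauchy problem for an elliptic second order differential equation, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 11 (1963), 95--100.
\end{thebibliography}
\end{document}
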